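# The exact Kolmogorov distance for preferential attachment degrees, and sharp rates for many vertices and for the maximum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peköz, Röllin and Ross bounded the Kolmogorov distance between the scaled degree of a fixed vertex and its limit by $c/\sqrt n$ from below and $C/\sqrt n$ from above, with unspecified vertex-dependent constants. We compute this distance exactly, for every $n$ and every vertex outside the initial graph. For the initial vertices we find the sharp asymptotic constant. For sequential affine models we then bound the convex-set distance for an arbitrary set of vertices, with constants independent of the set. When new vertices have weight at most one, the bound has the exact order. Finally, we obtain the optimal rate for the maximum degree of the whole graph.

## 1. Introduction

Write $d_K$ for the Kolmogorov distance and $[n]=\{1,\dots,n\}$.

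Let $W_{n,i}$ be the degree of vertex $i$ in one of the two $n$-vertex graphs of [7]. Model 1 is the Barabási–Albert tree started from an edge. Model 2 allows loops and starts from a loop. As shown in [7, §4], $W_{n,i}$ is the state after $N$ steps of a chain started at $1$. At step $l+1$ this chain moves from $x$ to $x+1$ with probability $x/(2s+2l)$, and otherwise stays at $x$. The parameters are as follows.

| | $s$ | $N$ | $\nu:=s+N$ |
|---|---|---|---|
| Model 1, $2\le i\le n$ | $i-1$ | $n-i$ | $n-1$ |
| Model 2, $1\le i\le n$ | $i-\frac12$ | $n-i+1$ | $n+\frac12$ |

Put $b=(\mathbb EW_{n,i}^2)^{1/2}$. Taking one-step expectations of $W$ and $W(W+1)$ gives

$$\mathbb EW_{n,i}=\frac{\Gamma(\nu+\frac12)\Gamma(s)}{\Gamma(\nu)\Gamma(s+\frac12)},\qquad b^2=\frac{2\nu}{s}-\mathbb EW_{n,i}.\tag{1}$$

The limit of $W_{n,i}/b$ has distribution function $K_s$ and density $\kappa_s$. It is determined by its moments [7, Proposition 2.4]:

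$$\int_0^\infty y^q\kappa_s(y)\,dy=\Big(\frac s2\Big)^{q/2}\frac{\Gamma(s)\Gamma(q+1)}{\Gamma(s+q/2)},\qquad q>-1.\tag{2}$$

### Previous results

- Theorem 1.1 of [7] states that $c_i/\sqrt n\le d_K(W_{n,i}/b,K_s)\le C_i/\sqrt n$. Its authors note in [8] that the original proof loses a factor $\log n$. The optimal order was recovered in [8] for $s\in\{\frac12,1\}$, and in [9] for every fixed vertex.
- The strongest multivariate result I know is in [9]. It treats $m$ sequentially attached edges per vertex and initial weight $1$. For the first $r$ vertices it bounds the convex-set distance by $C(r)n^{-m/(m+1)}$, with $C(r)$ unspecified.
- Corollary 1.3 of [9] gives the same rate for the maximum over the first $r$ vertices, with $r$ fixed. For the maximum over all vertices, [6] and [9] prove convergence without a rate.
- Dolera and Favaro [3] prove a bound $Cn^{-\alpha}$, with an explicit parameter-dependent constant, for the closely related one-dimensional problem of Pitman's $\alpha$-diversity. Döbler [2] gives half-normal bounds for returns of simple random walk, which correspond to $s=1$.

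None of these rate results is used in our proofs.

### New results

**Theorem 1.** (a) In Model 1 with $3\le i\le n$, and in Model 2 with $2\le i\le n$,

$$\boxed{\,d_K(W_{n,i}/b,\;K_s)=K_s(1/b).\,}$$

Consequently, with an absolute implied constant,

$$\frac12\sqrt{\frac s\nu}\le d_K\le\sqrt{\frac{2s}\nu},\qquad d_K=\frac{\Gamma(s)}{\Gamma(s-\frac12)\sqrt\nu}\Big(1+O\big(\sqrt{s/\nu}\big)\Big).$$

(b) In the remaining cases $s\in\{\frac12,1\}$, let $\mu$ be the mean of $K_s$ and put $A(y)=\frac y2(\kappa_s'(y)+\mu\kappa_s(y))$. Then

$$\sqrt n\,d_K(W_{n,i}/b,K_s)\longrightarrow\sqrt{s/2}\,\sup_{y\ge0}\max\{\kappa_s(y)+A(y),\,-A(y)\}.$$

The limits in (b) are about $0.589$ and $0.586$. The identity in (a) therefore fails for the initial vertices.

The next two theorems concern a more general model. Fix an integer $m\ge1$ and a real $w>0$, and put

$$\alpha=\frac m{m+w},\qquad\theta=\min(w,1),\qquad\varepsilon_i=(i/n)^\alpha.$$

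Start with $j_0$ seed vertices of weights $w_1,\dots,w_{j_0}\ge\theta$. To pass from $n$ to $n+1$ vertices, make $m$ successive draws. Each draw picks a vertex of $[n]$ proportionally to its current weight and increases that weight by one. Then add vertex $n+1$ with weight $w_{n+1}=w$.

Let $X_i=X_i(n)$ be the weight of vertex $i$ when there are $n$ vertices, and let $Z_i=\lim_n n^{-\alpha}X_i(n)$.

With $w=m+\delta$, this is sequential affine preferential attachment, where weight is degree plus $\delta$. With $w=1$ it contains Models 1 and 2 and both sequential models of [9]. For the models with loops, one counts the next vertex as already present with weight one.

Constants $c,C>0$ depend only on $m$, $w$ and the seed. For $I\subseteq[n]$, set

$$\Delta_n(I)=\sup\big\{|\mathbb P(X_I\in\mathcal C)-\mathbb P(n^\alpha Z_I\in\mathcal C)|:\ \mathcal C\subseteq\mathbb R^I\text{ convex and Borel}\big\}.$$

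**Theorem 2.** For all $n\ge j_0$ and all nonempty $I\subseteq[n]$,

$$c\max_{i\in I}\varepsilon_i\le\Delta_n(I)\le C\sum_{i\in I}\varepsilon_i^\theta.$$

If $w\le1$ and $I$ contains a non-seed vertex, then also $\Delta_n(I)\ge c\min\{1,\sum_{i\in I}\varepsilon_i^\theta\}$.

For $w=1$ this gives $\Delta_n(I)\asymp\min\{1,\sum_{i\in I}(i/n)^\alpha\}$ uniformly over all $I$. In the Barabási–Albert tree, $\Delta_n([k])\asymp\min\{1,k^{3/2}/\sqrt n\}$. So the limit law approximates the first $k$ degrees in this distance if and only if $k=o(n^{1/3})$. For $w>1$ and unbounded $|I|$, we do not claim that the upper bound is sharp.

**Theorem 3.** For every $m\ge1$, $w>0$ and $n\ge j_0$,

$$c\,n^{-\alpha}\le d_K\Big(n^{-\alpha}\max_{i\le n}X_i(n),\ \sup_{i\ge1}Z_i\Big)\le C\,n^{-\alpha}.$$

Theorem 1 comes from a discrete maximum principle. Theorems 2 and 3 start from the idea in [9] of replacing Pólya urns by beta variables one at a time. The additional ingredient is a smoothing estimate, which makes replacements at unobserved vertices cost only a second-order error.

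## 2. Proof of Theorem 1

Write $W=W_{n,i}$, $t_x=\mathbb P(W>x)$ and $c_0=\sqrt{2\nu/s}$. Since $1\le\mathbb EW\le b$, (1) gives

$$c_0/\sqrt2\le b\le c_0\le b+\tfrac12.\tag{3}$$

### 2.1. A recurrence

Let $q_j=\prod_{l=0}^{N-1}\big(1-\frac j{2(s+l)}\big)$. Then

$$t_k=\sum_j(-1)^j\binom kjq_j.\tag{4}$$

Indeed, this holds for $N=0$. One more step adds $\frac k{2\nu}(t_{k-1}-t_k)$ to $t_k$. Replacing $q_j$ by $jq_j$ in (4) produces $k(t_k-t_{k-1})$, so (4) follows by induction.

Replacing $q_j$ by $q_{j+2}$ in (4) produces $\delta_k:=t_{k+2}-2t_{k+1}+t_k$. Telescoping gives $(\nu-1-\frac j2)q_{j+2}=(s-1-\frac j2)q_j$, and hence

$$(\nu-1)\delta_k-\tfrac k2(\delta_k-\delta_{k-1})=(s-1)t_k-\tfrac k2(t_k-t_{k-1}).$$

The terms in $t_{k-1}$ cancel. With $x=k+1$, this says that $\mathcal Lt(x)=0$, where

$$\mathcal Lu(x)=\big(\nu-\tfrac{x+1}2\big)\big(u(x+1)-u(x)\big)+(N+1-x)\big(u(x-1)-u(x)\big)-(s-1)u(x).$$

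The first two coefficients are nonnegative for $1\le x\le N+1$. This gives a maximum principle:

$$\text{if }u\text{ attains its maximum over }\mathbb N_0\text{ at }x\in[1,N+1],\text{ then }\mathcal Lu(x)\le-(s-1)u(x).\tag{5}$$

### 2.2. The limit law

Until §2.5 assume $s\ge\frac32$, so that $r=2s-2$ is a positive integer. Put $J_r(z)=\int_z^\infty(v-z)^re^{-v^2/2}dv$. Then

$$1-K_s(y)=J_r(y/\sqrt s)/J_r(0).$$

To see this, note that the law with this tail has $q$th moment $s^{q/2}qB(q,r+1)J_{q+r}(0)/J_r(0)$. This equals (2), by $J_r(0)=2^{(r-1)/2}\Gamma(\frac{r+1}2)$ and the duplication formula.

We have $J_r'=-rJ_{r-1}$ and $J_0'=-e^{-z^2/2}$. Integration by parts gives $J_r''+zJ_r'=rJ_r$. Tail integrals preserve log-concavity. Thus $\kappa_s$ is decreasing, convex and log-concave on $[0,\infty)$, and

$$\kappa_s(0)=\sqrt{\frac2s}\,\frac{\Gamma(s)}{\Gamma(s-\frac12)}\in\Big[1,\sqrt{2-1/s}\Big],\qquad-\kappa_s'(0)=2-\frac2s\ge\frac{\kappa_s(0)}2.\tag{6}$$

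The bounds on $\kappa_s(0)$ use $\Gamma(x+\frac12)\le\sqrt x\,\Gamma(x)$ at $x=s-\frac12$ and $x=s$, together with $\kappa_{3/2}(0)=\sqrt{\pi/3}$.

For a scale $c>0$, put $T(y)=1-K_s(y/c)$, $f=-T'$ and $\rho=\nu-sc^2/2$. For real $x\ge1$ and $u\in[0,1]$, put

$$p(x)=T(x-1)-T(x),\qquad e(u)=f(x-u)-f(x+1-u)\ge0,$$

$$D(x)=p(x)-p(x+1)=\int_0^1e(u)\,du.$$

Both $p$ and $D$ are nonincreasing, and $0\le D\le p$.

The equation for $J_r$ reads $(\nu-\rho)T''=(s-1)T+\frac12yf$. Apply to it the averaging operator

$$\bar g(x)=\int_0^1\big[(1-u)g(x-u)+u\,g(x+1-u)\big]du.$$

We have $\overline{T''}=D$ and $\overline{yf}=xp(x)-\int_0^1u(x+1-u)e(u)\,du$. Directly from the definition,

$$\mathcal LT=\big(\nu-\tfrac{x+1}2\big)D-\big(s-\tfrac32+\tfrac x2\big)p-(s-1)T.$$

Combining these identities gives

$$\mathcal LT(x)=-\big(s-\tfrac32\big)p(x)+(s-1)(\bar T-T)(x)-\tfrac12\Lambda,\tag{7}$$

where

$$\Lambda=\int_0^1\big[x+1-2\rho+u(x+1-u)\big]e(u)\,du.$$

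By convexity, $0\le T(x+u)+T(x-u)-2T(x)\le D(x)$ for $u\in[0,1]$. Hence $0\le\bar T-T\le D/2$.

### 2.3. An upper bound on $t_x$

First take $c=c_0$, so that $\rho=0$. Then $\Lambda\ge2D$, and (7) gives

$$\mathcal LT\le\big[-(s-\tfrac32)+\tfrac{s-1}2-1\big]D\le0.$$

The function $t-T$ vanishes at $0$ and is negative for $x\ge N+1$. By (5) it has no positive maximum. Therefore $t_x\le1-K_s(x/c_0)$ for all $x$.

**From now on take $c=b$**, so that $2\rho=s\,\mathbb EW$ and $p(1)=K_s(1/b)$. With $\lambda=b/c_0$, we have shown that $t_x\le T(\lambda x)$.

By log-concavity and (6), $f(y+z)\le f(y)e^{-z/(2b)}$ for $y,z\ge0$. By (3), $1-\lambda\le\lambda/(2b)$. Since $f$ is decreasing,

$$t_x-T(x+1)\le\int_{\lambda x}^{x+1}f\le\big(1+(1-\lambda)x\big)\,p(1+\lambda x)\le e^{(1-\lambda)x-\lambda x/(2b)}p(1)\le p(1).\tag{8}$$

### 2.4. A lower bound on $t_x$

We claim that

$$T(x)-t_x\le p(1)\qquad\text{for all }x\in\mathbb N_0.\tag{9}$$

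Suppose not. The function $T-t$ vanishes at $0$ and decreases on $x\ge N+1$. So it has a maximum exceeding $p(1)$ at some $x\in[1,N+1]$. By (5) and (7),

$$(s-1)p(1)<-\mathcal LT(x)\le\big(s-\tfrac32\big)p(x)+\tfrac12\Lambda.\tag{10}$$

*Case $s\ge2$.* Here $2\rho\ge2$ and $u(x+1-u)\le x$, so $\Lambda\le(2x-1)D(x)$. Monotonicity of $D$ gives $(x-1)D(x)\le p(1)-p(x)$. Hence $\Lambda\le2p(1)-p(x)$. The right side of (10) is then at most $(s-2)p(x)+p(1)\le(s-1)p(1)$, a contradiction.

*Case $s=\frac32$.* Now (10) says $p(1)<\Lambda$. Put $\omega^2=\frac32b^2$. Then $g(y):=-f'(y)=\omega^{-2}e^{-y^2/(2\omega^2)}$ and $f(0)=\sqrt{\pi/2}/\omega$, so

$$p(1)\ge\frac{\sqrt{\pi/2}}\omega-\frac1{2\omega^2}.$$

For $N=0$ and $N=1$ we have $\omega^2=\frac32$ and $\omega^2=3$. In both cases $p(1)>\frac12>T(1)$, so (9) holds trivially.

For $N\ge2$ we have $\mathbb EW\ge\frac85$ and $b^2\ge\frac{46}{15}$. Thus $2\rho\ge2.4$ and $\omega>2$. With $y=x-u$, the bracket in $\Lambda$ equals $(1+u)y+1+2u-2\rho$. Also $e(u)\le g(y)\le\omega^{-2}$ and $yg(y)\le e^{-1/2}/\omega$. Therefore

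$$\Lambda\le\frac{3e^{-1/2}}{2\omega}+\frac1{\omega^2}\int_0^1(2u-1.4)_+\,du\le\frac{0.91}\omega+\frac{0.09}{\omega^2}.$$

It follows that $p(1)-\Lambda\ge0.34/\omega-0.59/\omega^2>0$, again a contradiction. This proves (9).

Since $W$ is integer-valued,

$$d_K(W/b,K_s)=\sup_{x\in\mathbb N_0}\max\{t_x-T(x+1),\ T(x)-t_x\}.\tag{11}$$

By (8) and (9) this is at most $p(1)$, and $x=0$ gives equality. This proves the identity in (a).

Log-concavity of $1-K_s$ and monotonicity of $\kappa_s$ give $1-e^{-\kappa_s(0)y}\le K_s(y)\le\kappa_s(0)y$. The other assertions of (a) now follow from (3), (6) and $1-e^{-1/\sqrt2}>\frac12$.

### 2.5. The initial vertices

Here $\kappa_{1/2}(y)=2ye^{-y^2}$ and $\kappa_1(y)=\sqrt{2/\pi}\,e^{-y^2/2}$. Let $g_k=\prod_{j=0}^{k-1}\frac{2N-2j}{2N-j}$ for $k\le N$, and $g_k=0$ for $k>N$.

For $s=1$, the equation $\mathcal Lt=0$ says that $\mathbb P(W=k+1)$ is proportional to $g_k$. Indicate the parameter $s$ by a superscript. Since $q^{(1)}_{j+1}=q_1^{(1)}q_j^{(1/2)}$, (4) gives $t^{(1)}_k-t^{(1)}_{k+1}=q_1^{(1)}t_k^{(1/2)}$. Hence

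$$t^{(1/2)}_k=g_k,\qquad t_k^{(1)}=\sum_{l\ge k}g_l\Big/\sum_{l\ge0}g_l.$$

With $z=k/\sqrt N$, uniformly in $k$,

$$g_k=e^{-z^2/4}\Big(1+\frac{z/4-z^3/8}{\sqrt N}\Big)+O\big(N^{-1}e^{-z^2/8}\big).$$

For $z\le N^{1/6}$ this follows by expanding the logarithm. For larger $z$ it follows from $g_k\le e^{-k(k-1)/(4N)}$. The trapezoidal rule then gives

$$\sum_{l\ge k}g_l=\sqrt N\int_z^\infty e^{-v^2/4}dv-\frac{z^2}4e^{-z^2/4}+O(N^{-1/2}).$$

In both cases, therefore, $t_k=1-K_s(y)+y\kappa_s'(y)/(2c_0)+O(1/N)$ with $y=k/c_0$. By (1), $c_0=b+\mu/2+O(1/b)$. So, uniformly in $k$,

$$t_k=1-K_s(k/b)+A(k/b)/b+O(1/N).$$

Insert this in (11) and use $b\sim\sqrt{2n/s}$ to obtain (b). ∎

## 3. Urn structure of the general model

The facts in this section are standard; see [1, 6, 9]. Put

$$S_j=S_j(n)=\sum_{i\le j}X_i(n),\qquad\sigma_j=\sum_{i\le j}Z_i.$$

The number $a_j=S_j(\max(j,j_0))$ is deterministic, and $a_j\asymp j$. Put $v_j=a_j-w_j$. Fix an integer $l_0\ge\max(j_0,12/\theta)$.

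**Moments.** Let $Y$ be $X_j$ or $S_j$. A draw made at total weight $a$ multiplies $\Gamma(Y+r)/\Gamma(Y)$ by $1+r/a$ in conditional mean. The product of these factors between times $\max(j,j_0)$ and $n$ is $(n/j)^{\alpha r}e^{O_r(1/j)}$. Hence the limits $Z_j$ exist, and

$$\mathbb EX_j^r\le C_r\varepsilon_j^{-r}\quad(r>0),\qquad\mathbb ES_j^r\le C_r(j/\varepsilon_j)^r\quad(r>-a_j).\tag{12}$$

By Fatou's lemma, $n^\alpha Z_j$ and $n^\alpha\sigma_j$ satisfy the same bounds for all $j$. In particular $\sigma_j>0$ almost surely. Uniform integrability also gives

$$\mathbb E(n^\alpha\sigma_n/a_n)^r=1+O(1/n),\qquad r=1,2.\tag{13}$$

**Urns.** Let $\mathrm{Pol}(u,v;S)$ be the law of the white weight in a classical Pólya urn started from weights $(u,v)$, at the moment when the total weight is $S$.

After time $\max(j,j_0)$, the draws that land in $[j]$ form a classical $j$-colour Pólya urn. This urn, including its initial state, is independent of the process $(S_j,X_{j+1},X_{j+2},\dots)$. Put $Q^j=(Z_i/\sigma_j)_{i\le j}$ and $B_j=Z_j/\sigma_j$. Then:

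- **(U1)** Given $X_{j+1}(n),\dots,X_n(n)$, which determine $S_j$, we have $X_j\sim\mathrm{Pol}(w_j,v_j;S_j)$.
- **(U2)** The variables $B_2,\dots,B_j,\sigma_j$ are independent, $B_j\sim\mathrm{Beta}(w_j,v_j)$, and $Q^j=((1-B_j)Q^{j-1},B_j)$.
- **(U3)** For $l\ge j_0$, the law of $Q^l$ given $X(l)$ is Dirichlet with parameter $X(l)$. The pair $(X(l),Q^l)$ is independent of $(\sigma_l,\sigma_{l+1},\dots)$.

## 4. Two lemmas

Bounded couplings of Pólya urns with beta variables appear in [9] for integer parameters and in [5] for fixed real parameters; see also [4]. We need a version that is uniform in the parameters.

**Lemma 4.** Let $W\sim\mathrm{Pol}(u,v;S)$, $B\sim\mathrm{Beta}(u,v)$ and $a=u+v$.

(i) If $u,v\ge1$, then the density of $B$ is at most $a$, and there is a coupling with
$$-1-vB\le W-SB\le1+u(1-B).$$

(ii) If $\theta\le u\le u^*$ and $v\ge\theta$, then $d_K(W,SB)\le C(a/S)^\theta$. There is also a coupling with $|W-SB|\le\Xi$, where the law of $(B,\Xi)$ does not depend on $S$ and $\mathbb E\Xi^p\le C_p$ for all $p\ge1$. These constants depend only on $\theta$, $u^*$ and $p$.

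*Proof.* (i) Let $\beta$ be the density of $B$. It satisfies $\beta(y)\ge\beta(t)(y/t)^{u-1}$ for $y\le t$, and symmetrically for $y\ge t$. Integrating gives $1\ge\beta(t)\big(t/u+(1-t)/v\big)$, so $\beta\le a$.

Let $N=S-a$ and $\pi(x)=\mathbb P(W-u=x)$. For $0\le x<N$,

$$\frac{\pi(x+1)}{\pi(x)}=\frac{x+u}{x+1}\cdot\frac{N-x}{N-x+v-1}.$$

Consequently

$$\frac{u-1}{x+u}-\frac{v-1}{N-x}\le\log\frac{\pi(x+1)}{\pi(x)}\le\frac{u-1}{x+1}-\frac{v-1}{N-x+v-1}.\tag{14}$$

The log-density of $Y=y_0+(y_1-y_0)B$ has derivative $\frac{u-1}{y-y_0}-\frac{v-1}{y_1-y}$. Consider this derivative on $[x,x+2]$, within the support of $Y$.

- If $(y_0,y_1)=(1,N+v+1)$, it is at least the right side of (14).
- If $(y_0,y_1)=(-u,N)$, it is at most the left side of (14).

Thus $\mathbb P(\lfloor Y\rfloor=x)/\pi(x)\in[0,\infty]$ is nondecreasing in the first case and nonincreasing in the second. Likelihood-ratio order implies stochastic order, so

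$$(S-v)B-1\le_{\rm st}W\le_{\rm st}(S-u)B+u+1.\tag{15}$$

The quantile coupling proves (i).

(ii) First suppose that $u,v\ge1$ and $\min(u,v)\le u^*+2$. By symmetry assume $u\le v$. Then $\beta(t)\le Cv(vt)^{u-1}e^{-vt}$, so $\beta(t)\le Ca$ and $t\beta(t)\le C$.

For $S\ge2a$, (15) places $W/S$ stochastically between two variables obtained from $B$ by a shift $O(1/S)$ and a dilation $1+O(a/S)$. Hence

$$d_K(W,SB)\le Ca/S.\tag{16}$$

For $S<2a$ this bound is trivial.

In general, run the urn until the first time $\tau$ at which both weights are at least $1$. Call these weights $u',v'$; then $\min(u',v')\le u^*+2$. Given this history, sample $B\sim\mathrm{Beta}(u',v')$. Unconditionally $B\sim\mathrm{Beta}(u,v)$.

If $\tau\le N$, couple $W$ to $B$ by (i). Otherwise read $W$ from the history, in which case $W\le u'$ and $S-W\le v'$. In both cases

$$|W-SB|\le\Xi:=1+u'(1-B)+v'B.$$

If $u'\le v'$, then $\mathbb E[(v'B)^p\mid u',v']\le u'(u'+1)\cdots(u'+p-1)$ for integer $p$. The other case is symmetric. So $\Xi$ has bounded moments.

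By (16), $d_K(W,SB)\le C\,\mathbb E\min\{1,(a+\tau)/S\}$. If $\theta=1$, then $\tau=0$ and we are done. If $\theta<1$, then for integer $t\ge0$,

$$\mathbb P(\tau>t)\le2\prod_{l=0}^{t-1}\Big(1-\frac\theta{a+l}\Big)\le2\Big(\frac a{a+t}\Big)^\theta.$$

The expectation is therefore at most $\frac CS\int_0^S(a/z)^\theta dz\le C(a/S)^\theta$. ∎

The next lemma shows that a dilation with mean close to one has only a second-order effect, even on discontinuous test functions.

**Lemma 5.** Let $l_0\le l\le j$, and let $J\subseteq[l]$ satisfy $1\le|J|\le l/2$. For measurable $\phi:\mathbb R^J\to[0,1]$, put $F(t)=\mathbb E\phi(tQ^j_J)$. Then for every $t>0$ and every random variable $V>0$,

$$|\mathbb EF(tV)-F(t)|\le Cl\big(|\mathbb EV-1|+\mathbb E(V-1)^2\big).$$

*Proof.* Put $R=\sum_{i\in J}Q^l_i$, so that $Q_J^j=R\cdot(Q^l_J/R)\cdot(\sigma_l/\sigma_j)$. By (U3), these three factors are independent given $X(l)$. Moreover $R\sim\mathrm{Beta}(u,v)$ conditionally, with $u+v=a_l$ and $v\ge\theta l/2\ge6$.

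The conditional density of $\log R$ is $h(x)=e^{\psi(x)}\propto e^{ux}(1-e^x)^{v-1}$ for $x<0$. Extended by zero, it is $C^2$ on $\mathbb R$. We have $\psi''\le0$ and $\int h''=0$. Therefore

$$\int h\psi'^2=\int h|\psi''|=(v-1)\,\mathbb E\frac R{(1-R)^2}=\frac{u(a_l-1)}{v-2}\le Cl.$$

Hence $\int|h'|+\int|h''|\le Cl$.

The function $x\mapsto F(e^x)$ is a mixture of functions $\int\chi(x+y)h(y)\,dy$ with $0\le\chi\le1$. It follows that $|tF'(t)|+|t^2F''(t)|\le Cl$. Consequently

$$|F(tz)-F(t)-tF'(t)(z-1)|\le Cl(z-1)^2.$$

For $z\ge\frac12$ this is Taylor's theorem. For $0<z<\frac12$ it follows from the bounds on $F$ and $tF'$. Set $z=V$ and take expectations. ∎

## 5. Proof of Theorem 2

Take a copy of $(Q^j)_j$ independent of $X(n)$, and define

$$H^j=(S_jQ^j,X_{j+1},\dots,X_n)\quad(1\le j\le n),\qquad H^{n+1}=n^\alpha Z_{[n]}.$$

Thus $H^1=X(n)$. For a Borel set $\mathcal C\subseteq\mathbb R^I$, put

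$$\eta_j=|\mathbb P(H^j_I\in\mathcal C)-\mathbb P(H^{j-1}_I\in\mathcal C)|.$$

**Lemma 6.** (i) If $\mathcal C$ is convex, then $\eta_j\le C\varepsilon_j^\theta$ for $2\le j\le n$.

(ii) Let $j\notin I$ and $J=I\cap[j-1]$. Suppose that $J\subseteq[l]$ and $|J|\le l/2$ for some $l$ with $l_0\le l<j$. Then $\eta_j\le Clj^{\alpha-2}n^{-\alpha}$ if $j\le n$, and $\eta_j\le Cl/n$ if $j=n+1$.

*Proof.* For $j\le n$, condition on $X_{j+1},\dots,X_n$ and write $S=S_j$. Then $H^{j-1}$ and $H^j$ are the values at $y=X_j$ and $y=SB_j$ of the affine map

$$y\mapsto\big((S-y)Q^{j-1},\,y,\,X_{j+1},\dots,X_n\big).$$

(i) Condition also on $Q^{j-1}$. The values of $y$ for which the $I$-coordinates lie in $\mathcal C$ form an interval. By (U1), (U2), Lemma 4(ii) and (12),

$$\eta_j\le C\,\mathbb E(a_j/S_j)^\theta\le C\varepsilon_j^\theta.$$

Here (12) applies because $a_j\ge2\theta$.

(ii) If $J$ is empty, then $\eta_j=0$. Otherwise, for $j\le n$ we must compare $\mathbb EF(S-W)$ with $\mathbb EF(S(1-B))$. Here $F$ is as in Lemma 5, $W\sim\mathrm{Pol}(w_j,v_j;S)$ and $B\sim\mathrm{Beta}(w_j,v_j)$.

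Couple these by letting $B$ be the limiting proportion of the urn. Then $B\sim\mathrm{Beta}(W,S-W)$ given $W$. The variable $V=S(1-B)/(S-W)$ satisfies

$$\mathbb E[V\mid W]=1,\qquad\mathbb E[(V-1)^2\mid W]=\frac W{(S-W)(S+1)}.$$

Since $W/S=\mathbb E[B\mid W]$, Jensen's inequality gives

$$\mathbb E\frac W{S-W}\le\mathbb E\frac B{1-B}=\frac{w_j}{v_j-1}\le\frac Cj.$$

Lemma 5 and (12) now give $\eta_j\le C(l/j)\,\mathbb ES_j^{-1}\le Clj^{\alpha-2}n^{-\alpha}$.

For $j=n+1$ we compare $a_nQ^n$ with $n^\alpha\sigma_nQ^n$. Apply Lemma 5 with $V=n^\alpha\sigma_n/a_n$, and use (13). ∎

**Upper bound.** Let $\mathcal C$ be convex and put $\Sigma=\sum_{i\in I}\varepsilon_i^\theta$. Let $k$ be the largest $j\le n$ such that $j\le l_0$ or $|I\cap[j]|>j/2$. Then

$$\sum_{j\le k+1}\varepsilon_j^\theta\le C\Sigma.$$

This is clear if $k\le l_0$. Otherwise it holds because $I$ contains more than $k/4$ elements exceeding $k/4$. If $k=n$, then $\Sigma\ge c$ and there is nothing to prove, so assume $k<n$.

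By Lemma 6(i), the steps with $j\le k+1$ or $j\in I$ contribute at most $C\Sigma$.

For any other step, $J=I\cap[j-1]$ satisfies $|J|\le(j-1)/2$. If $J$ is empty, the step costs nothing. Otherwise put $i=\max J$ and apply Lemma 6(ii) with $l=\min(j-1,l_0i)$. Grouped according to $i$, these steps contribute at most

$$C\sum_{i\in I}\Big(\frac in+i\,n^{-\alpha}\sum_{j>i}j^{\alpha-2}\Big)\le C\sum_{i\in I}\varepsilon_i\le C\Sigma.$$

**Lower bounds.** The first is a lattice argument as in [7, Lemma 4.1]. We have $X_i\in w_i+\mathbb N_0$ and $\mathbb EX_i\le C/\varepsilon_i$. By Markov's inequality, $X_i$ has an atom of mass at least $c\varepsilon_i$. By (U2), $Z_i$ has no atoms. Hence $\Delta_n(I)\ge c\varepsilon_i$ for each $i\in I$.

Now let $w\le1$. Removing the seed vertices from $I$ changes $\Sigma$ by at most a constant factor and does not increase $\Delta_n(I)$. So assume $I$ contains none. Then $X_I$ always lies in the orthant $[w,\infty)^I$.

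By (12), we can choose $c_1\in(0,\frac12)$ such that $\mathbb P\big(n^\alpha\sigma_i\le wi/(c_1\varepsilon_i)\big)\ge\frac12$ for all $i$. The events $A_i=\{B_i<c_1\varepsilon_i/i\}$, $i\in I$, are independent. The beta density gives $\mathbb P(A_i)\ge c\varepsilon_i^w$.

By (U2), the event that $i$ is the least index for which $A_i$ occurs is independent of $\sigma_i$. Given this event, $n^\alpha Z_i=n^\alpha\sigma_iB_i<w$ with probability at least $\frac12$. Therefore

$$\Delta_n(I)\ge\tfrac12\,\mathbb P\Big(\bigcup_{i\in I}A_i\Big)\ge\tfrac12(1-e^{-c\Sigma}).\qquad∎$$

## 6. Proof of Theorem 3

We decompose according to the first vertex whose weight exceeds a given level. The error attached to vertex $k$ grows polynomially in $k$. It is offset by the small probability that $k$ competes with all earlier vertices. For the upper bound we may assume that $n$ is large.

**Step 1: late vertices rarely compete.** For every $q>0$,

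$$\mathbb P\big(X_k\ge\tfrac12\max_{i<k}X_i\big)\le C_qk^{-q},\qquad\mathbb P\big(Z_k\ge\tfrac12\max_{i<k}Z_i\big)\le C_qk^{-q}.\tag{17}$$

To see this, put $p=q/\alpha$ and fix $L$ with $a_L>2p$. For $k>L$, the first event implies $X_k/S_L\ge1/(2L)$. By Markov's inequality, Cauchy–Schwarz and (12), its probability is at most

$$(2L)^p\big(\mathbb EX_k^{2p}\;\mathbb ES_L^{-2p}\big)^{1/2}\le C_qk^{-q}.$$

The proof for $Z$ is identical.

**Step 2: partial sums.** Let $l_0\le k\le n/2$. We claim that, for every interval $\mathcal J$,

$$d_K(S_k,n^\alpha\sigma_k)\le Ck^2n^{-\alpha},\qquad\mathbb P(S_k\in\mathcal J)\le C\big(k^2+k|\mathcal J|\big)n^{-\alpha}.\tag{18}$$

Put $l=2k$, $u=S_k(l)$ and $v=a_l-u$; both $u$ and $v$ are at least $1$. The variable $S_l$ is independent of $X(l)$, and given both, $S_k\sim\mathrm{Pol}(u,v;S_l)$. Given $X(l)$, the ratio $\sigma_k/\sigma_l$ is $\mathrm{Beta}(u,v)$.

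Let $R$ be a copy of this ratio that is independent of $S_l$. Lemma 4(i) gives

$$d_K(S_k,S_lR)\le a_l(1+a_l)\,\mathbb ES_l^{-1}\le Ck\varepsilon_k.$$

Now $S_lR$ is distributed as the sum of the first $k$ coordinates of $H^l$. Lemma 6(ii), with $I=[k]$ and summed over $j>l$, gives $d_K(S_lR,n^\alpha\sigma_k)\le C\varepsilon_k$. This proves the first claim.

The second claim follows from the first, because the density of $n^\alpha\sigma_k$ is at most $a_l\,\mathbb E(n^\alpha\sigma_l)^{-1}\le Ckn^{-\alpha}$.

**Step 3: a coupling.** Fix such a $k$. Sample $S_k$, and then generate $X_k,\dots,X_2$ successively by (U1). At each stage use the coupling $|X_j-S_jB_j|\le\Xi_j$ of Lemma 4(ii).

The law of $(B_j,\Xi_j)$ does not depend on $S_j$. So these pairs are independent of each other and of $S_k$. Build $Q=Q^k$ from the $B_j$ as in (U2). The replacement at stage $j$ changes each coordinate by at most $\Xi_j$. Hence

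$$\max_{i\le k}|X_i-S_kQ_i|\le D:=\sum_{j=2}^k\Xi_j,\qquad\|D\|_p\le C_pk,\tag{19}$$

and $(Q,D)$ is independent of $S_k$. Also, $n^\alpha Z_{[k]}$ is distributed as $n^\alpha\sigma_kQ$ with $\sigma_k$ independent of $Q$.

Fix $x>0$ and first take $k=l_0$. The events $\{\max_{i\le k}X_i\le x\}$ and $\{S_k\max_iQ_i\le x\}$ can differ only if $|S_k\max_iQ_i-x|\le D$. Since $\max_iQ_i\ge1/k$, (18) gives

$$\Big|\mathbb P\big(\max_{i\le l_0}X_i>x\big)-\mathbb P\big(n^\alpha\max_{i\le l_0}Z_i>x\big)\Big|\le Cn^{-\alpha}.\tag{20}$$

**Step 4: first exceedance at $k>l_0$.** Put

$$E_k=\{z:\max_{i<k}z_i\le x<z_k\},\qquad U=\max_{i<k}Q_i,\qquad G=\{Q_k\ge U/2\}.$$

Given $Q$, the set $\{t>0:tQ\in E_k\}$ is an interval, and it is empty outside $G$. By (18),

$$|\mathbb P(S_kQ\in E_k)-\mathbb P(n^\alpha Z_{[k]}\in E_k)|\le Ck^2n^{-\alpha}\,\mathbb P(G).$$

Suppose that exactly one of $X_{[k]}$ and $S_kQ$ lies in $E_k$. Then (19) forces both

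$$\min\{|S_kU-x|,\,|S_kQ_k-x|\}\le D\qquad\text{and}\qquad S_kU\le S_kQ_k+2D.$$

Outside $G$ we have $U\ge1/k$, and the second condition gives $S_k\le4kD$. By (12), this has probability at most

$$16k^2\,\mathbb ED^2\;\mathbb ES_k^{-2}\le Ck^4n^{-2\alpha}.$$

On $G$, the first condition places $S_k$ in one of two intervals. These are determined by $(Q,D)$ and have length at most $4D/U$. We have $U\ge(1-B_k)/k$, and $\mathbb E(1-B_k)^{-4}\le C$ because $v_k\ge12$. So $\|D/U\|_2\le Ck^2$. By (18) and Cauchy–Schwarz, this case has probability at most $Ck^3n^{-\alpha}\,\mathbb P(G)^{1/2}$.

By (17), $\mathbb P(G)\le Ck^{-10}$. Altogether,

$$|\mathbb P(X_{[k]}\in E_k)-\mathbb P(n^\alpha Z_{[k]}\in E_k)|\le Ck^{-2}n^{-\alpha}+Ck^4n^{-2\alpha}.\tag{21}$$

**Step 5: summation.** Let $k_n=\lfloor n^{\alpha/5}\rfloor$. Adding (20) and the bounds (21) for $l_0<k\le k_n$ gives

$$d_K\big(\max_{i\le k_n}X_i,\ n^\alpha\max_{i\le k_n}Z_i\big)\le Cn^{-\alpha}.$$

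By (17) with $q=6$, each truncated maximum differs from the full one with probability at most $Ck_n^{-5}\le Cn^{-\alpha}$. This proves the upper bound.

**Lower bound.** Take $p>1/\alpha$. By (12),

$$\mathbb E\max_iX_i\le\Big(\sum_i\mathbb EX_i^p\Big)^{1/p}\le Cn^\alpha.$$

The maximum takes values in a fixed finite union of translates of $\mathbb N_0$. It therefore has an atom of mass at least $cn^{-\alpha}$.

On the other hand, $\sum_i\mathbb EZ_i^p<\infty$, so $\sup_iZ_i$ is almost surely attained. Since no $Z_i$ has an atom, neither does the supremum. The Kolmogorov distance is thus at least $cn^{-\alpha}$. ∎
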